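\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}

\title{Jet photoproduction without linear hadronization corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadronization and the underlying event change jet cross sections by terms of
order $\Lambda/E_T$, which at present must be modeled before the parton
distributions in the photon can be extracted. Definitions of the jet
transverse energy and of the momentum fraction $x_\gamma$ are given, in closed
form, for which these terms cancel at lowest order in the hard scattering.
The cancellation is derived in the dispersive model and in string models with
a boost-invariant plateau. It holds for each color dipole separately, at every
scattering angle and for any hadron masses, so no nonperturbative parameter
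needs to be known. The remainder is quadratic in $\Lambda/E_T$ up to
logarithms, apart from a term that falls exponentially with the rapidity
coverage of the detector.
\end{abstract}

\maketitle

%--------------------------------------------------
\section{Introduction}
%--------------------------------------------------

Jet photoproduction is one of the few processes in which the gluon
distribution in the photon enters at lowest order. The photon may take part in
the hard scattering as a whole (the direct component), or through a parton
carrying a fraction $x_\gamma$ of its momentum (the resolved component).
The fraction is usually estimated from the two leading jets as
\begin{equation}
x_\gamma^{\rm obs}=(E_{T_1}e^{-\eta_1}+E_{T_2}e^{-\eta_2})/2E_\gamma ,
\label{xobs}
\end{equation}
where $E_\gamma$ is the photon energy. The jets are soft enough that
corrections of order $\Lambda/E_T$, with $\Lambda$ a hadronic scale, affect
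both this estimate and the jet thresholds.

Harris and Owens \cite{ho} compared next-to-leading-order predictions with HERA
data and found that the uncertainties were about as large as the differences
between photon parton distribution sets. They also met two discrepancies. An
excess of forward jets, possibly due to beam fragments, was reduced by using a
smaller cone. A disagreement at negative pseudorapidities was traced to shifts
of the jet energies by running HERWIG with and without showering and
hadronization.

Later work has dealt with the nonperturbative effects by modeling them.
The HERA analyses applied Monte Carlo correction factors \cite{zeus}, and the
next-to-leading-order calculation has been matched to parton showers
\cite{sherpa,powheg}. Of the two recent determinations of the photon
distributions, one uses only $F_2^\gamma$ \cite{valo}. The other fits jet data
at the particle level \cite{pl}. It first tunes a model of multiple
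interactions to largely the same data, because their effects could otherwise
be absorbed into the distributions.

The linear corrections are also understood analytically, through the
dispersive model \cite{dw} and through the boost invariance of soft hadron
production \cite{tube,ls}. The closest earlier work is that of Dasgupta,
Magnea, and Salam \cite{dms}. They calculated the shift of the jet $E_T$ dipole
by dipole and optimized the jet radius in light of it. Caola {\it et al.}\
\cite{caola1,caola2} showed, in an abelian model, that recoil which is linear
in the soft momentum gives no linear correction. Hadron masses are known to
contribute at the same order and to spoil simple universality \cite{mass}.
We also draw on smooth jet weights \cite{gauss}, pedestal subtraction
\cite{area}, and the winner-take-all jet axis \cite{wta}. We know of no earlier
definition of a jet energy whose linear correction vanishes for every dipole.

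The purpose of this paper is to construct such a definition, and with it a
replacement for Eq.~(\ref{xobs}). In Sec.~II we calculate the linear correction
for a family of weighted energy sums and apply the result to single jets.
In Sec.~III we treat dijets and bound the remainder in a general string model.
Sec.~IV contains the conclusions and the limitations of the method.

%--------------------------------------------------
\section{Single Jet Inclusive Distributions}
%--------------------------------------------------

For a jet of small radius $R$, the dispersive model gives a mean shift in $E_T$
of $-2C_J{\cal A}/R$. Here $C_J$ is $C_F$ or $C_A$, and
$2C_F{\cal A}\approx0.5$~GeV. The underlying event adds a positive term that
grows as $R^2$ \cite{dms}. At $E_T=14$~GeV and $R=1$ the first term is about
4\% for a quark jet and twice that for a gluon jet. A choice of $R$ can balance
the two effects only for one flavor mixture and one level of underlying
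activity.

In order to remove each contribution separately, we replace the jet energy by a
sum over all final state particles,
\begin{equation}
V=\sum_h f(k_h).
\label{V}
\end{equation}
The weight $f$ is homogeneous of degree one, vanishes along both beams, and
depends on the jet axes. A uniform underlying event increases the mean of $V$
for every nonzero $f\ge0$, so $f$ will have to change sign. The axes are found
with the $k_T$ algorithm \cite{kt} and winner-take-all recombination
\cite{wta}. A soft particle then moves an axis only through the recoil of the
hard partons.

In lowest order the two beams and the two outgoing partons lie in a plane. We
call these four directions legs, and take the plane to be the $x$-$z$ plane,
with the proton along $+z$. For a particle of mass $m$ let $k^\pm=E\pm k_z$,
$m_T^2=k^+k^-$, and $\mu=(k_y^2+m^2)^{1/2}$. Define
\begin{equation}
\zeta=\frac{k_x+i\mu}{k^-}=e^{y+i\phi},\qquad
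\cos\phi=\frac{k_x}{m_T},\qquad 0\le\phi\le\pi .
\label{zeta}
\end{equation}
Here $y$ is the rapidity, and for $m=0$ the angle $\phi$ is the unsigned
azimuth. The legs lie on the real axis, with the photon at $\zeta=0$ and the
proton at $\zeta=\infty$. To a function $F$ that is holomorphic for
$\im\zeta>0$ we assign the weight
\begin{equation}
f(k)=k^-\left[\re F(\zeta)+\im\zeta\,\im F'(\zeta)\right].
\label{weight}
\end{equation}
The functions $1$, $\zeta$, and $\zeta^2$ give $k^-$, $k_x$, and $k^+$. The same
functions multiplied by $i$ give zero.

This family of weights is the same in every frame that preserves the event
plane. A Lorentz transformation of $(E,k_x,k_z)$ leaves $\mu$ fixed and acts as
$\tilde\zeta=(a\zeta+b)/(c\zeta+d)$, with real coefficients and $ad-bc=1$.
Set $\tilde F(\tilde\zeta)=F(\zeta)/(c\zeta+d)^2$. Using
$\im\tilde\zeta=\im\zeta/|c\zeta+d|^2$, one finds
\begin{equation}
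\tilde F'=F'-\frac{2cF}{c\zeta+d},\qquad
\frac{\re\tilde F}{\im\tilde\zeta}
=\frac{\re F}{\im\zeta}+\im\frac{2cF}{c\zeta+d}.
\label{cov}
\end{equation}
Since $f=\mu\,[\re F/\im\zeta+\im F']$, the function $\tilde F$ gives the same
weight in the new frame.

We impose two conditions on $F$. First, $F''$ is bounded near every point of
the real axis, where $\zeta=\infty$ is examined by transforming to
$\tilde\zeta=-1/\zeta$. Second, $F$ is real at each leg. The first of
Eqs.~(\ref{cov}) then shows that the numbers
\begin{equation}
s_i=\im F'(\mbox{leg }i)
\end{equation}
do not depend on the frame. They turn out to determine the entire linear
correction.

Consider any two legs $i$ and $j$, and go to a frame in which they lie at
$\zeta=0$ and $\zeta=\infty$. In this dipole frame we write $m_\perp$ for
$m_T$. At the two ends
\begin{equation}
F=a_0+a_1\zeta+O(\zeta^2),\qquad F=b_0\zeta^2+b_1\zeta+O(1),
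\end{equation}
with $a_0$ and $b_0$ real, $\im a_1=s_i$, and $\im b_1=-s_j$. The linear
function $a_0k^-+b_0k^+$ agrees with $f$ along both legs. Let
\begin{equation}
d_{ij}(k)=f(k)-a_0k^--b_0k^+ ,
\label{d}
\end{equation}
and let $\bar d_{ij}$ be the average of $d_{ij}$ over $k_x\to\pm k_x$. The basic
result is that, at any fixed $m_\perp$ and $\phi$,
\begin{equation}
\int_{-\infty}^{\infty}dy\;\bar d_{ij}=-(s_i+s_j)\,m_\perp\,g(\phi),\qquad
g(\phi)=\sin\phi+\left(\frac{\pi}{2}-\phi\right)\cos\phi ,
\label{master}
\end{equation}
and that the integrand obeys
\begin{equation}
|\bar d_{ij}|\le{\rm const}\times m_\perp e^{-|y|}.
\label{tail}
\end{equation}

To prove this, note that $k_x\to-k_x$ sends $\zeta$ to $-\zeta^*$. Hence
$\bar d_{ij}$ is the weight (\ref{weight}) of the holomorphic function
\begin{equation}
\Phi(\zeta)=\tfrac12\left[F(\zeta)+F(-\zeta^*)^*\right]-a_0-b_0\zeta^2 .
\end{equation}
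This function is real on the imaginary axis. It equals $is_i\zeta+O(\zeta^2)$
near zero and $-is_j\zeta+O(1)$ near infinity. Since $i\zeta$ has zero weight,
Eq.~(\ref{tail}) follows.

Now put $\zeta=re^{i\phi}$, so that $k^-=m_\perp/r$ and $dy=dr/r$. Let
$J(\phi)=\int\Phi\,d\zeta/\zeta^2$, taken along this ray from $r=r_0$ to
$r=r_1$. We drop terms that vanish as $r_0\to0$ and $r_1\to\infty$. Then
\begin{equation}
\int\frac{dr}{r^2}\,\Phi=e^{i\phi}J,\qquad
\int\frac{dr}{r}\,\Phi'=\int\frac{d\zeta}{\zeta}\,\Phi'=J-i(s_i+s_j),
\end{equation}
where the last step is an integration by parts. Inserting these into
Eq.~(\ref{weight}), the terms containing $\im J$ cancel, leaving
\begin{equation}
\frac{1}{m_\perp}\int dy\;\bar d_{ij}=\cos\phi\,\re J-(s_i+s_j)\sin\phi .
\label{step}
\end{equation}
On the imaginary axis $\Phi\,d\zeta/\zeta^2$ is imaginary, so $\re J(\pi/2)=0$.
By Cauchy's theorem, $J(\phi)-J(\pi/2)$ is the difference of the integrals over
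the arcs at $r_1$ and $r_0$. This difference is
$i(\phi-\pi/2)(-is_j-is_i)$. Therefore $\re J=(\phi-\pi/2)(s_i+s_j)$, and
Eq.~(\ref{step}) becomes Eq.~(\ref{master}). The particle mass played no role
in the argument.

We now apply this in the dispersive model. Let $\Psi$ be a smooth function of
$V$ and the jet pseudorapidities, describing the cuts or the bin. The model
gives the linear correction to $\int d\sigma\,\Psi$ as \cite{dms,caola2}
\begin{equation}
\delta\sigma={\cal A}\int d\sigma_0\sum_{i<j}C_{ij}\int dy\,
\left\langle\frac{\delta\Psi(k)}{m_\perp}\right\rangle_{\rm azimuth}.
\label{disp}
\end{equation}
Here $d\sigma_0$ is the lowest order cross section, and
$C_{ij}=-2\,{\bf T}_i\cdot{\bf T}_j$ is evaluated in its color state. The
constant ${\cal A}$ includes a universal factor from gluon splitting. The
quantity $\delta\Psi$ is the first order change caused by a soft massless gluon
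$k$, emitted from the dipole $ij$ with a recoil that is linear in $k$ and
collinear safe. This form is derived in Refs.~\cite{caola1,caola2} for an
abelian theory with many flavors. Its use with gluon legs is the usual
assumption of the model.

For the observable (\ref{V}) we have
$\delta\Psi=f(k)\,\partial\Psi/\partial V+\ell(k)$. The term $\ell$ collects all
effects of the recoil, including the motion of the axes, and is linear in $k$.
Collinear safety requires $\delta\Psi=0$ when $k$ is along leg $i$ or leg $j$,
which fixes the coefficients of $k^\pm$ in $\ell$. The transverse part of
$\ell$ averages to zero over the azimuth. Thus $\delta\Psi$ may be replaced by
$\bar d_{ij}\,\partial\Psi/\partial V$. The azimuthal average of $g$ is
$4/\pi$, and color conservation gives $\sum_{j\ne i}C_{ij}=2C_i$, with $C_i$
the Casimir of leg $i$. Equation~(\ref{master}) then yields
\begin{equation}
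\delta\sigma=-\frac{8{\cal A}}{\pi}\int d\sigma_0\,
\frac{\partial\Psi}{\partial V}\sum_iC_i\,s_i .
\label{shift}
\end{equation}
If $F'$ is real at every leg, the correction vanishes for each dipole and at
each point of phase space. Conversely, with three or more legs the conditions
$s_i+s_j=0$ for all pairs force every $s_i$ to vanish.

Such a weight can be built from the axis of a single jet. Let the jet have
pseudorapidity $\eta_J$, and measure $\phi$ from its azimuth. Define
\begin{equation}
G=\frac{1}{1-iu},\qquad u=\frac{2}{R}\sinh\frac{y-\eta_J+i\phi}{2},
\label{G}
\end{equation}
where $R>0$ is now a free width parameter. Since $\im u\ge0$, the function $G$
has no poles in the closed upper half plane.

Consider first $F=\zeta G^n$ with integer $n\ge2$. Near the beams $G$ is
analytic in $\zeta^{\pm1/2}$ and vanishes. Hence $F''$ is bounded, and $f$ and
$s_i$ vanish at both beams. For $\phi=\pi$ the variable $u$ is imaginary, so
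$F$ is real on the whole negative axis. The recoiling parton therefore has
$s=0$, whatever its rapidity. At the jet $G=1$ and $F'=1+in/R$.
Equation~(\ref{shift}) gives a shift in $V$ of $-8nC_J{\cal A}/\pi R$, which is
the familiar $1/R$ law, here with no further terms in $R$.

The shift cancels in the combination
\begin{equation}
S=3G^2-2G^3=\frac{1-3iu}{(1-iu)^3},
\label{S}
\end{equation}
which still equals one at the jet. With $F=\zeta S$, Eq.~(\ref{weight}) gives
the transverse energy
\begin{equation}
E_J^{\,w}=\sum_h m_{T}\left[\cos\phi\,\re S
+\sin\phi\,\im\frac{\partial S}{\partial y}\right]_h ,
\label{single}
\end{equation}
for which all $s_i$ vanish.

In lowest order $E_J^{\,w}=E_T[1-S(G_2)]$, where
$G_2=R/\{R+2\cosh[(\eta_2-\eta_J)/2]\}$ and $\eta_2$ refers to the recoiling
parton. The term $S(G_2)$, at most $0.17$ for $R=0.7$, is known and is part of
the perturbative prediction. To prevent a soft jet from supplying the axis, a
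jet is counted only if its ordinary $E_T$ exceeds $E_J^{\,w}/2$. This cut has no
effect near the lowest order configuration. The inclusive distribution in
$E_J^{\,w}$ and $\eta_J$ is then infrared safe and has no correction of the form
(\ref{disp}). An underlying event that is uniform in rapidity and azimuth has
the geometry of the dipole formed by the two beams, so it cancels as well.

%--------------------------------------------------
\section{Dijet Observables}
%--------------------------------------------------

With two axes available, the weight can be chosen so that $x_\gamma$ is
reconstructed exactly in lowest order. Let the two leading jets have axes at
$\eta_1$ and $\eta_2$, and put $\bar\eta=(\eta_1+\eta_2)/2$ and
$\eta^*=(\eta_1-\eta_2)/2$. Take the $x$ axis along ${\bf n}_1-{\bf n}_2$, where
${\bf n}_{1,2}$ are the transverse unit vectors of the axes. Keep
$G=1/(1-iu)$ and Eq.~(\ref{S}), but now use
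\begin{equation}
u=\frac{\sinh(y-\bar\eta+i\phi)-\sinh\eta^*}{R\cosh\eta^*}.
\label{u}
\end{equation}
We choose $F=S$. Since $dS/du=6uG^4$, Eq.~(\ref{weight}) gives $f=k^-W$ with
\begin{equation}
W=\re S+\frac{6\sin\phi}{R\cosh\eta^*}\,
\im\left[e^{-i\phi}\cosh(y-\bar\eta+i\phi)\,u\,G^4\right].
\label{W}
\end{equation}
The proposed replacement for Eq.~(\ref{xobs}) is
\begin{equation}
x_\gamma^{\,w}=\frac{1}{2E_\gamma}\sum_h(E-k_z)_h\,W(k_h).
\label{xw}
\end{equation}

The conditions of Sec.~II are easily verified. The function $u$ is rational in
$\zeta$ and has $\im u\ge0$, so $S$ is rational with no poles in the closed
upper half plane. At the two outgoing partons $u=0$ and $G=1$. At the beams
$u=\infty$ and $G=0$. The derivative $dS/dG=6G(1-G)$ vanishes at both values.
Consequently $F=1$ and $F'=0$ at the jets, while $F=O(\zeta^{\pm2})$ at the
beams. All four $s_i$ vanish, for every $\eta_1$, $\eta_2$, and $R$.

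In lowest order $x_\gamma^{\,w}=x_\gamma$, and the other dijet variables follow
from
\begin{equation}
E_T^{\,w}=\frac{2E_\gamma x_\gamma^{\,w}}{e^{-\eta_1}+e^{-\eta_2}},\qquad
M_{\rm JJ}^{\,w}=2E_T^{\,w}\cosh\eta^*,\qquad \cos\theta^*=\tanh\eta^* .
\label{kin}
\end{equation}
They are smooth functions of $V$, $\eta_1$, and $\eta_2$, so
Eq.~(\ref{shift}) covers any distribution or cut built from them.

The sample is defined by a threshold on $E_T^{\,w}$ and by ranges of $\eta_1$
and $\eta_2$. The choice between equal and unequal jet thresholds \cite{fr}
does not arise. As auxiliary cuts we require each jet to have an ordinary $E_T$
above $E_T^{\,w}/2$, and the axes to be more than $\pi/2$ apart in azimuth. Both
axes then belong to hard jets. The sum (\ref{xw}) is unchanged by a collinear
splitting, by a particle of zero energy, or by a particle along either beam.
The observables are therefore infrared and collinear safe, and the usual parton
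distributions apply.

The cancellation does not require large weights. Put $b=2G-1$, so that
$|b|\le1$ and $S-\frac12=(3b-b^3)/4$. Then $t=|S-\frac12|\le1$ in the upper
half plane. The Schwarz--Pick lemma gives
$\im\zeta\,|dS/d\zeta|\le(1-t^2)/2$. Hence
$|W-\frac12|\le t+(1-t^2)/2\le1$, that is,
\begin{equation}
-\tfrac12\le W\le\tfrac32
\label{bound}
\end{equation}
for all kinematics, widths, and masses. For massless particles in the event
plane, $u$ is real and
\begin{equation}
W=\frac{1+6u^2-3u^4}{(1+u^2)^3}.
\end{equation}
This rises above one around each jet, compensating the energy that
hadronization moves away from the axis. It is negative toward the beams,
compensating the pedestal. As a check on Eq.~(\ref{master}), take
$\eta_1=\eta_2=0$, $R=1$, and the dipole formed by the beams. In the event
plane $u=\pm\sinh y$, and
$\int dy\,e^{-y}W=\int du\,W=(3+6-9)\pi/8=0$.

We next show that the result does not depend on the one-gluon approximation,
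and we bound what is left. Fix a lowest order event, and let $Q$ be the common
scale of its hard energies. Put $\epsilon=\Lambda/Q$ and $L=\ln(1/\epsilon)$,
and let $\epsilon\to0$ at fixed angles and momentum fractions. Angle brackets
denote the average over hadronization. We consider any model with the following
four properties.

(a) The hadrons are grouped into strings, each joining two legs. The total
momentum of a string is a sum $P_i+P_j$ of lightlike vectors along those legs.
The vectors along a jet add up to the momentum of its parton, and those along a
beam come from the remnant. Multiple interactions supply additional strings
between the beams.

(b) Let $n_{ij}(y,m_\perp,\phi)$ be the mean hadron density from the strings
joining $i$ and $j$, in the dipole frame. It is symmetric under
$\phi\to\pi-\phi$. It has a plateau $n^0_{ij}(m_\perp,\phi)$, with
$\int dm_\perp d\phi\,m_\perp n^0_{ij}=O(\Lambda)$ and
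\begin{equation}
\int dm_\perp d\phi\;m_\perp\,|n_{ij}-n^0_{ij}|
\le{\rm const}\times\Lambda\,\min(1,\epsilon e^{|y|}).
\label{plateau}
\end{equation}

(c) The sum $T=\sum_hm_{\perp h}$, with each hadron taken in the frame of its
own dipole, has $\langle T^2\rangle=O(\Lambda^2L^2)$.

(d) The angular deviation $\delta$ of the jet axes from the partons has
$\langle\delta\rangle$ and $\langle\delta^2\rangle$ of order $\epsilon^2L^2$.
The auxiliary cuts fail with a probability of the same order.

The first three describe the usual tube or string picture \cite{tube}. The last
expresses that a winner-take-all axis follows an energetic hadron, whose
transverse kick is of order $\Lambda$ and has no preferred direction. Nothing
is assumed about the plateau heights, the spectra, or the hadron masses. They
may differ from one dipole to another.

We need one smoothness property of the weight. Write $\zeta=\xi+iv$ and
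$f=k^-w(\xi,v)$. Then
\begin{equation}
\partial_\xi w=\re F'+v\,\im F'',\qquad \partial_vw=v\,\re F'' .
\end{equation}
Boundedness of $F''$ implies that of $vF'''$, by Cauchy's estimate. Also, $v$ is
the length of the two-component vector $(k_y,m)/k^-$. It follows that $f$,
regarded as a function of $(k,m)$ at unit energy, has Lipschitz continuous first
derivatives. The neighborhood of the proton direction is treated with
Eq.~(\ref{cov}). The same smoothness holds jointly in $(k,m)$ and the axes,
which enter through Lorentz transformations and through the parameter $\eta^*$
of a rational function.

Now let $q(k)$ be any homogeneous Lipschitz weight. In the dipole frame, $(k,m)$
differs by $O(m_\perp)$ from a vector along the nearer leg. So $q(k)$ differs by
$O(m_\perp)$ from the combination of $k^\pm$ that agrees with $q$ on both legs.
That combination is linear, and by (a) its sum over a string is
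$q(P_i)+q(P_j)$. Therefore
\begin{equation}
\sum_hq(k_h)=\sum_Pq(P)+O(T).
\label{lip}
\end{equation}

Suppose first that $f$ is evaluated with the parton axes. Since $f$ vanishes on
the beams, $\sum_Pf(P)$ is the parton level value $V_0$. Property (a) then gives
the exact relation
\begin{equation}
V-V_0=\sum_hd_{ij}(k_h),
\end{equation}
where $ij$ is the dipole containing $h$. In the mean, the symmetry in (b)
replaces $d_{ij}$ by $\bar d_{ij}$. The plateau is integrated with
Eq.~(\ref{master}). By Eqs.~(\ref{tail}) and (\ref{plateau}), the departure
from the plateau contributes at most a constant times
$\Lambda\int dy\,e^{-|y|}\min(1,\epsilon e^{|y|})=O(\Lambda\epsilon L)$. Thus
\begin{equation}
\langle V-V_0\rangle=-\sum_{i<j}\Omega_{ij}(s_i+s_j)+O(\Lambda\epsilon L),
\qquad
\Omega_{ij}=\int dm_\perp d\phi\;m_\perp\,g(\phi)\,n^0_{ij}.
\label{mean}
\end{equation}
Equation~(\ref{lip}) with $q=f$, together with (c), gives
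$\langle(V-V_0)^2\rangle=O(\Lambda^2L^2)$.

The measured axes change the weight of each hadron by
$\delta\cdot\dot f(k)+O(\delta^2E)$, where $\dot f$ is the derivative with
respect to the axes. The weight $\dot f$ is Lipschitz and vanishes on the beams.
By Eq.~(\ref{lip}), the change in $V$ is
\begin{equation}
\delta\cdot\sum_{\rm jets}\dot f(p)+O(|\delta|\,T)+O(Q\delta^2).
\end{equation}
The sum is over the two outgoing partons and does not fluctuate. By (c), (d),
and the Cauchy--Schwarz inequality, this change has mean $O(Q\epsilon^2L^2)$ and
mean square $O(Q^2\epsilon^2L^2)$.

Finally, let $\Psi$ be a function of $V/Q$, $\eta_1$, and $\eta_2$ with compact
support and bounded second derivatives. Events in which $|\delta|$ exceeds a
fixed small angle, or which fail the auxiliary cuts, have probability
$O(\epsilon^2L^2)$. Removing them changes $\langle\Psi\rangle$ by that order. By
the Cauchy--Schwarz inequality it also changes the means of $(V-V_0)/Q$ and
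$\delta$ by that order. A second order Taylor expansion on the remaining events
gives
\begin{equation}
\langle\Psi\rangle-\Psi_0=-\frac{\partial\Psi}{\partial V}
\sum_{i<j}\Omega_{ij}(s_i+s_j)+O(\epsilon^2L^2).
\label{general}
\end{equation}
For Eqs.~(\ref{single}) and (\ref{xw}) every $s_i$ is zero. All of the unknown
$\Omega_{ij}$ drop out, and
\begin{equation}
\langle\Psi\rangle-\Psi_0
=O\!\left(\frac{\Lambda^2}{E_T^2}\ln^2\frac{E_T}{\Lambda}\right).
\label{final}
\end{equation}
This is the main result. If the plateau is approached more slowly, as
$(\epsilon e^{|y|})^p$ with $0<p<1$, the same integral gives a remainder
$O(\epsilon^{1+p})$. There is still no linear term.

So far the detector has been taken to cover all rapidities. Suppose instead
that particles with $y<\bar\eta-Y$ are lost. Near the photon direction
$G\simeq-2iR\cosh\eta^*\,e^{-\bar\eta}\zeta$, so that
$f\simeq-12R^2\cosh^2\!\eta^*\,e^{-2\bar\eta}k^+$. If the mean $m_T$ per unit
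rapidity in that region is $\omega$, the loss produces a shift
\begin{equation}
\frac{\langle\delta x_\gamma^{\,w}\rangle}{x_\gamma}
\simeq6R^2\cosh\eta^*\;e^{-Y}\,\frac{\omega}{E_T}
\label{acc}
\end{equation}
at large $Y$. For $R=0.7$, $\eta^*=0$, and $Y=4$, this is $0.05\,\omega/E_T$.
The corresponding loss in the proton direction falls as $e^{-3Y}$. The shift
can be suppressed further by replacing $S$ with
\begin{equation}
S_n=(n+1)G^n-nG^{n+1},\qquad n\ge2 .
\end{equation}
This function also equals one at the jets and is stationary at $G=0$ and $G=1$,
so Eq.~(\ref{final}) is unchanged. The residue (\ref{acc}) then falls as
$e^{-(n-1)Y}$, although the bound (\ref{bound}) has been shown only for $n=2$.

%--------------------------------------------------
\section{Conclusion}
%--------------------------------------------------

For ordinary jets, hadronization and the underlying event give corrections of
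order $\Lambda/E_T$, and their size must be taken from a tuned model. For the
observables (\ref{single}) and (\ref{xw}) these corrections cancel, for the
direct and resolved components alike. The cancellation holds in the dispersive
model and in every string model with properties (a)--(d). It is independent of
the jet flavors, the color flow, the hadron masses, and the height of the
pedestal. Within these models, the leading nonperturbative effect that can be
confused with the photon parton distributions is therefore removed.

The result has definite limits. It assumes that the soft flow is a sum over
dipoles, which has not been proved for QCD. It concerns the lowest order hard
scattering. Three-jet events are not planar, so terms of order
$\alpha_s\Lambda/E_T$ may remain. The scale dependence is not addressed, nor is
the perturbative part of the showering correction found in Ref.~\cite{ho}. The
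bins must be wide compared with $\Lambda/E_T$, in particular around the direct
peak at $x_\gamma^{\,w}=1$. The weights also require particle level energies
that include the hadron masses.

No numerical calculation or comparison with data has been made here. The
quadratic remainder includes fluctuations of the soft flow over a wide region,
and may be larger than the quadratic term for a narrow jet. Its size at HERA
energies, where the plateau is short, is not fixed by Eq.~(\ref{final}). The
natural next step is to insert Eq.~(\ref{xw}) into the existing programs
\cite{sherpa,powheg} and use them to choose $R$ and $n$. The observables could
then be measured with archived HERA data or at the Electron-Ion Collider. Since
only the planarity of the event was used, the construction also applies to
dijets in two photon, ultraperipheral, and hadronic collisions.

\end{document}
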